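\documentclass[a4paper,11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{ass}{Assumption}[section]
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\ii}{\mathrm i}
\newcommand{\one}{\mathbf 1}
\newcommand{\tail}{\mathcal T}
\newcommand{\sm}{\mathtt s}
\newcommand{\la}{\mathtt l}
\DeclareMathOperator{\re}{Re}

\title{\bf Alternating fair games: recurrence \emph{versus} transience}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\noindent\rule{\linewidth}{.5pt}

\medskip

\noindent
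{\small {\bf Abstract}\; A gambler alternates between $p$ fair games in an order fixed in advance. The $i$th game has a finite moment of order $q_i\in[1,2]$. Durrett, Kesten and Lawler discovered that the fortune may tend to infinity, and Kesten and Lawler ruled this out for two games with $q_1+q_2>3$. We determine the moment threshold for recurrence, for any number of games: the fortune is recurrent whenever $q_1+\cdots+q_p>2p-1$, and the constant $2p-1$ cannot be lowered. We also prove that no money can be made when $q_1+\cdots+q_p\geq 2p-1$, equality included. This second result needs moments of the losses only, and it applies to a gambler who knows all the outcomes beforehand. Finally, recurrence does not extend to orders which depend on the past: coin tossing, combined with one symmetric game having all moments of order less than two, can be transient.}

\medskip

\noindent
{\small {\bf Key words}\; Inhomogeneous random walk . Fair game . Recurrence . Transience . Oscillation . Truncated mean . Randomized random walk}

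\medskip

\noindent
{\small {\bf Mathematics Subject Classification}\; 60G50 . 60G51 . 60G17 . 60E10 . 60K05}

\noindent\rule{\linewidth}{.5pt}

\tableofcontents

\section{Introduction}

A random walk on the line is a sum of independent steps which all have the same law. When this law is centred, the theorem of Chung and Fuchs \cite{CF} says that the walk is recurrent. A gambler who repeats one fair game therefore comes back near the initial fortune infinitely often, however heavy the tails may be.

With two fair games this is no longer true. Durrett, Kesten and Lawler \cite{DKL} constructed two centred laws, and a deterministic order of play, for which the fortune tends to $+\infty$. They also showed that finite variances restore recurrence. The purpose of this paper is to find how many moments recurrence really requires.

\subsection{Games, strategies and associated walks}

Let $F_1,\ldots,F_p$ be centred laws on $\R$, called the \emph{games}, with $p\geq 2$. Take independent random variables $X^{(i)}_n$ with law $F_i$ and write $X^{(i)}:=X^{(i)}_1$. Each game has its own classical random walk
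\begin{equation}
M^{(i)}_n:=X^{(i)}_1+\cdots+X^{(i)}_n,\qquad n\geq 0.
\end{equation}
A \emph{strategy} is a sequence $\sigma=(\sigma_n)_{n\geq1}$ in $\{1,\ldots,p\}$, where $\sigma_n$ is the game played at time $n$. The resulting fortune is
\begin{equation}\label{fortune}
S_n:=\sum_{i=1}^p M^{(i)}_{N_i(n)},\quad\mbox{with}\quad N_i(n):=\#\{1\leq k\leq n:\sigma_k=i\}.
\end{equation}
A deterministic strategy is called a \emph{schedule}. In that case the steps of $S$ are independent, with laws $F_{\sigma_n}$. A strategy is \emph{adapted} if $\sigma_{n+1}$ is a measurable function of $S_0,\ldots,S_n$. The next step then has conditional law $F_{\sigma_{n+1}}$. An \emph{arbitrary} strategy may depend on all the outcomes, including the future ones.

We call $S$ \emph{recurrent} if $\liminf|S_n|<\infty$ a.s., \emph{transient} if $|S_n|\to\infty$ a.s., and \emph{oscillating} if $\limsup S_n=+\infty$ and $\liminf S_n=-\infty$ a.s. An oscillating walk can be transient, since it can jump over the origin.

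\subsection{Overview of the results}

Suppose that $\E|X^{(i)}|^{q_i}<\infty$ with $q_i\in[1,2]$, and define the \emph{deficit}
\begin{equation}\label{deficit}
\Delta:=\sum_{i=1}^p(2-q_i).
\end{equation}
Thus $\Delta<1$ means that $q_1+\cdots+q_p>2p-1$. We prove the following.
\begin{enumerate}
\item If $\Delta<1$, every schedule is recurrent (Theorem \ref{recurrence}). This is the main result.
\item If $\Delta\leq1$, then with probability one all strategies oscillate (Theorem \ref{oscillation}).
\item If $\Delta>1$, there are games with these moments and a schedule for which $S_n\to+\infty$ (Proposition \ref{money}).
\item If $\Delta>0$, there are games with these moments and a transient adapted strategy (Theorem \ref{adapted}).
\end{enumerate}
The threshold for the recurrence of schedules is therefore $\Delta=1$. At the threshold itself we prove oscillation, but we do not decide recurrence. Table \ref{tableau} collects all the cases.

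One step in the proof of Theorem \ref{oscillation} is suggested by the work of C\'enac, de Loynes, Le Ny and Offret \cite{CLLO} on persistent random walks, which alternate heavy-tailed rises and descents. They randomize the alternation, which separates the two laws without changing the type of the walk. The type can then be read off from tails and truncated means, thanks to Erickson \cite{Erickson}. In our proof, a random clock splits each game into independent rises and descents, and Erickson's estimate reduces the question to the growth of a product of truncated means.

For Theorem \ref{recurrence} we remove the order of play first, by a summation by parts on characteristic functions, and then compare tails with truncated moments. The obstacle is that the truncated drifts of two games may cancel. We show that this forces two factors of the product to grow at once, and that the resulting gain pays for the cancellation (Lemma \ref{pair}).

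\subsection{Related results}

The closest result is due to Kesten and Lawler \cite{KL}. For $p=2$ and $1<q_1,q_2<2$ with $q_1+q_2>3$, they prove that every schedule satisfies
\begin{equation}\label{KL}
\limsup_{n\to\infty}\PP(S_n>0)>0\quad\mbox{and}\quad\limsup_{n\to\infty}\PP(S_n<0)>0.
\end{equation}
This excludes a drift to $\pm\infty$, but says nothing about returns to a bounded set. To our knowledge, recurrence under their hypothesis has remained open, as have the critical line $q_1+q_2=3$ and the case of three or more games. Our proofs do not use \cite{KL}, and they give \eqref{KL} for all $p$ when $\Delta<1$. Winning schedules go back to \cite{DKL}. We include one in Proposition \ref{money} so that the sharpness can be checked here, and we claim no novelty for its principle.

The best known adapted strategy is Kemperman's oscillating random walk \cite{Kemperman}, where the sign of the fortune selects the game. Rogozin and Foss \cite{RF} showed that it can be transient with two centred heavy-tailed laws. Later developments include \cite{MPW,EPW}. In Theorem \ref{adapted} the mechanism is different: one game is bounded and the other barely misses having a variance. In higher dimension, alternation already matters for square integrable steps; see \cite{BPP} for schedules and \cite{PPS} for adapted strategies.

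Several of our tools are classical. The quantities of Section \ref{exponents} are those of Pruitt \cite{Pruitt}, and the record frequencies of Lemma \ref{records} are a one-sided form of P\'olya peaks \cite{BGT}. The traps of Section \ref{critical} resemble the barriers used to study bubbles of the Brownian sheet \cite{DW}.

\subsection{Outline of the article}

Section \ref{settings} sets up the truncated moments and the characteristic exponents. Section \ref{main} proves recurrence below the threshold and oscillation up to the threshold. Section \ref{sharp} contains the constructions which show that these results are sharp.

\section{Settings and assumptions}\label{settings}

The letters $c$ and $C$ denote positive constants which may change from line to line.

\subsection{Fairness hypothesis and truncated means}

The following hypothesis is in force throughout.

\begin{ass}[fair and non-degenerate games]\label{A}
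For every $i$, one has $0<\E|X^{(i)}|<\infty$ and $\E X^{(i)}=0$.
\end{ass}

Let $Y^{(i)}:=\max(-X^{(i)},0)$ be the loss in game $i$ and let $\mu_i:=\E Y^{(i)}>0$. The law with density $\PP(Y^{(i)}>y)/\mu_i$ on $(0,\infty)$ has tail and truncated mean
\begin{equation}\label{theta}
\tail_i(x):=\frac1{\mu_i}\int_x^\infty\PP(Y^{(i)}>y)\,dy\quad\mbox{and}\quad\Theta_i(x):=\int_0^x\tail_i(y)\,dy.
\end{equation}
Note that $\mu_i\Theta_i(x)\leq\E[Y^{(i)}(Y^{(i)}\wedge x)]$. The two-sided analogue of this quantity is
\begin{equation}
H_i(x):=\E\big[\,|X^{(i)}|\,(|X^{(i)}|\wedge x)\big].
\end{equation}
Recurrence will be proved under the condition
\begin{equation}\label{R}
\liminf_{x\to\infty}\frac{H_1(x)\cdots H_p(x)}{x^{1-\varepsilon}}=0\quad\mbox{for some }\varepsilon\in(0,1),
\end{equation}
and the impossibility of making money under the condition
\begin{equation}\label{O}
\liminf_{x\to\infty}\frac{\Theta_1(x)\cdots\Theta_p(x)}{x}=0.
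\end{equation}

For $q\in[1,2]$ and $x,y\geq0$ we have $y(y\wedge x)\leq y^qx^{2-q}$. Hence \eqref{R} holds when $\Delta<1$. Likewise, if $\E (Y^{(i)})^{q_i}<\infty$, then $\Theta_i(x)=O(x^{2-q_i})$, and dominated convergence improves this to $o(x^{2-q_i})$ when $q_i<2$. Hence \eqref{O} holds when $\Delta\leq1$, and for this only the losses need to have the moments $q_i$.

\subsubsection*{Examples of deficits}

{\it If all the games have a moment of the same order $q$, then $\Delta<1$ reads $q>2-1/p$. If all the games but one have a finite variance, then \eqref{O} always holds, and \eqref{R} holds as soon as the remaining game has a moment of some order greater than one.}

\subsection{Characteristic exponents and record frequencies}\label{exponents}

By an \emph{exponent} we mean the L\'evy--Khintchine exponent $\Psi$ of an infinitely divisible law on $\R$, whose characteristic function is $e^{-\Psi}$. We write $\Psi^*(\theta):=\sup_{|u|\leq\theta}|\Psi(u)|$. Since $|\Psi|^{1/2}$ is subadditive,
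\begin{equation}\label{doubling}
\Psi^*(\lambda\theta)\leq4\lambda^2\,\Psi^*(\theta)\quad\mbox{for all }\lambda\geq1.
\end{equation}
Let $\nu$ be the L\'evy measure and $\varsigma^2$ the Gaussian coefficient. Given $\theta>0$, we separate small and large jumps by writing $\Psi(u)=-\ii Au+\Psi^{\sm}(u)+\Psi^{\la}(u)$, where $A=A(\theta)$ is real and
\[
\Psi^{\sm}(u):=\frac{\varsigma^2u^2}2+\int_{|x|\leq1/\theta}(1-e^{\ii ux}+\ii ux)\,\nu(dx),\qquad
\Psi^{\la}(u):=\int_{|x|>1/\theta}(1-e^{\ii ux})\,\nu(dx).
\]
The drift, the variance and the tail at frequency $\theta$ are
\begin{equation}\label{bvt}
b:=\theta|A|,\quad v:=\theta^2\Big(\varsigma^2+\int_{|x|\leq1/\theta}x^2\nu(dx)\Big)\quad\mbox{and}\quad t:=\nu(|x|>1/\theta).
\end{equation}
We denote by $\langle\,\cdot\,\rangle$ the average over $u\in[\theta,2\theta]$.

\begin{lem}[drift, variance and tail]\label{basic}
The following estimates hold with absolute constants. For all $\lambda>0$,
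\begin{equation}\label{upper}
\Psi^*(\lambda\theta)\leq\lambda b+\lambda^2v+2t\quad\mbox{and}\quad b+v+t\leq C\,\Psi^*(\theta).
\end{equation}
On the interval $[\theta,2\theta]$,
\begin{equation}\label{pointwise}
|\Psi^{\sm}|\leq2v,\quad\re\Psi\geq v/3+\re\Psi^{\la}\quad\mbox{and}\quad|\Psi^{\la}|^2\leq2t\,\re\Psi^{\la}.
\end{equation}
For all $w>0$,
\begin{equation}\label{averages}
\Big\langle\frac1{w+\re\Psi^{\la}}\Big\rangle\leq\frac{C}{\sqrt{w(w+t)}}\quad\mbox{and}\quad
\Big\langle\sqrt{\frac{t}{w+\re\Psi^{\la}}}\,\Big\rangle\leq C\log\Big(2+\frac tw\Big).
\end{equation}
\end{lem}

\begin{proof}[Proof of Lemma \ref{basic}]
The first bounds in \eqref{upper} and \eqref{pointwise} follow from $|1-e^{\ii z}+\ii z|\leq z^2/2$. The other two bounds in \eqref{pointwise} follow from $1-\cos z\geq z^2/3$ on $[-2,2]$ and from the Cauchy--Schwarz inequality. In particular $v\leq3\Psi^*(\theta)$. The average of $\re\Psi^{\la}$ over $[0,2\theta]$ is at least $t/2$, so $t\leq2\Psi^*(2\theta)$. Also $b\leq|\Psi(\theta)|+v+2t$. Together with \eqref{doubling}, this completes \eqref{upper}.

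For \eqref{averages} we may assume $t>0$. Then $\re\Psi^{\la}(u)$ is an average of the functions $t(1-\cos ux)$ over $|x|>1/\theta$. By Jensen's inequality it suffices to treat one such function. As $u$ runs over $[\theta,2\theta]$, the variable $z=ux$ runs over an interval of length at least one. So the two averages are at most constant multiples of
\[
\int_0^\pi\frac{dz}{w+tz^2}\quad\mbox{and}\quad\int_0^\pi\frac{\sqrt t\,dz}{\sqrt{w+tz^2}},
\]
and these integrals satisfy the stated bounds.
\end{proof}

Let $\varphi_i$ be the characteristic function of $F_i$. We attach to game $i$ the exponent
\begin{equation}
\Psi_i(\theta):=1-\varphi_i(\theta)+\theta^2.
\end{equation}
The Gaussian term is convenient at high frequencies and harmless at low ones. Indeed, Assumption \ref{A} gives $\re(1-\varphi_i(\theta))\geq c\,\theta^2$ and $|1-\varphi_i(\theta)|=o(|\theta|)$ near the origin. Moreover $1-|\varphi_i|\geq\re(1-\varphi_i)-|1-\varphi_i|^2/2$. We can therefore fix $\delta>0$ such that, for every $i$,
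\begin{equation}\label{compare}
1-|\varphi_i|\geq c\,\re\Psi_i\quad\mbox{and}\quad c\,|\Psi_i|\leq|1-\varphi_i|\leq|\Psi_i|\quad\mbox{on }[-\delta,\delta].
\end{equation}

\begin{lem}[record frequencies]\label{records}
Assume \eqref{R}. There is a sequence $\theta_k\to0$ such that the rescaled exponents
\begin{equation}
\Psi_{i,k}(u):=\frac{\Psi_i(\theta_ku)}{\omega_{i,k}},\quad\mbox{with}\quad\omega_{i,k}:=\Psi_i^*(\theta_k),
\end{equation}
satisfy, for all $k$, all $i\neq j$ and all $u\geq1$,
\begin{equation}\label{growth}
\Psi_{i,k}^*(u)\,\Psi_{j,k}^*(u)\geq4^{2-p}u^{3+\varepsilon}\quad\mbox{and}\quad\Psi_{i,k}^*(u)\geq4^{1-p}u^{1+\varepsilon}.
\end{equation}
\end{lem}

\begin{proof}[Proof of Lemma \ref{records}]
The games are centred and $|1-e^{\ii z}+\ii z|\leq2(z^2\wedge|z|)$. Hence $\Psi_i^*(\theta)\leq C\theta^2H_i(1/\theta)$ for $\theta\leq1$. By \eqref{R}, the continuous function
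\[
Q(\theta):=\frac{\theta^{2p-1+\varepsilon}}{\Psi_1^*(\theta)\cdots\Psi_p^*(\theta)},\qquad\theta>0,
\]
is unbounded near $0$. It vanishes at infinity because $\Psi_i^*(\theta)\geq\theta^2$. Let $\theta_k$ maximize $Q$ on $[1/k,\infty)$. Then $\theta_k\to0$, and for $u\geq1$ the inequality $Q(\theta_ku)\leq Q(\theta_k)$ reads
\[
\Psi_{1,k}^*(u)\cdots\Psi_{p,k}^*(u)\geq u^{2p-1+\varepsilon}.
\]
Each factor is at most $4u^2$ by \eqref{doubling}, and \eqref{growth} follows.
\end{proof}

\section{Recurrence and oscillation}\label{main}

\subsection{Equivalent criteria and summation lemma}

We first check that our definition of recurrence gives returns to a fixed interval.

\begin{lem}[equivalent criteria]\label{equiv}
There is a constant $L_0$, depending only on the games, such that every recurrent adapted strategy a.s.\ visits $[-L_0,L_0]$ infinitely often. Moreover, a schedule is recurrent as soon as $\PP(\liminf|S_n|<\infty)>0$.
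\end{lem}

\begin{proof}[Proof of Lemma \ref{equiv}]
Choose $0<a<L_0$ and $\eta>0$ such that each $F_i$ gives mass at least $\eta$ to both $[a,L_0]$ and $[-L_0,-a]$. From any point of $[-L,L]$, the walk enters $[-L_0,L_0]$ within $\lceil L/a\rceil$ steps with conditional probability at least $\eta^{\lceil L/a\rceil}$. L\'evy's zero-one law gives the first claim. The second is Kolmogorov's zero-one law.
\end{proof}

The next lemma removes the order of play. Given a schedule and $m\leq n$, set
\begin{equation}
G_i^{m,n}(\theta):=\sum_{m\leq l<n}\one_{\{\sigma_{l+1}=i\}}\,\E\, e^{\ii\theta(S_l-S_m)}.
\end{equation}
For two exponents $\Phi_1$ and $\Phi_2$ with non-zero Gaussian parts, define on $\R\setminus\{0\}$ the even function
\begin{equation}
\Gamma[\Phi_1,\Phi_2]:=\min\Big(\frac1{\re\Phi_1},\ \frac1{|\Phi_1|}\,\frac{|\Phi_2|}{\re\Phi_2}\Big).
\end{equation}

\begin{lem}[summation lemma]\label{abel}
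Uniformly in the schedule, in $m\leq n$ and in $0<|\theta|\leq\delta$,
\begin{equation}
|G_i^{m,n}(\theta)|\leq C\max_{j\neq i}\Gamma[\Psi_i,\Psi_j](\theta).
\end{equation}
\end{lem}

\begin{proof}[Proof of Lemma \ref{abel}]
Put $P_l:=\E e^{\ii\theta(S_l-S_m)}$, so that $P_{l+1}=\varphi_{\sigma_{l+1}}P_l$. Summing the differences $P_l-P_{l+1}$ and $|P_l|-|P_{l+1}|$, we get
\[
\sum_{j=1}^p(1-\varphi_j)\,G_j^{m,n}=1-P_n\quad\mbox{and}\quad\sum_{j=1}^p(1-|\varphi_j|)\,|G_j^{m,n}|\leq1.
\]
The second relation gives $|G_i^{m,n}|\leq1/(1-|\varphi_i|)$. The two together give
\[
|1-\varphi_i|\,|G_i^{m,n}|\leq2+\max_{j\neq i}\frac{|1-\varphi_j|}{1-|\varphi_j|}\leq3\max_{j\neq i}\frac{|1-\varphi_j|}{1-|\varphi_j|}.
\]
We conclude with \eqref{compare}.
\end{proof}

\subsection{Recurrence below the threshold}

The following estimate is the core of the argument. We prove it after the theorem.

\begin{lem}[comparison of two games]\label{pair}
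Let $\kappa>0$ and $\varepsilon\in(0,1)$. Let $\Phi_1$ and $\Phi_2$ be exponents with non-zero Gaussian parts such that
\begin{equation}\label{hyp}
\Phi_1^*(1)=\Phi_2^*(1)=1\quad\mbox{and}\quad\Phi_1^*(u)\,\Phi_2^*(u)\geq\kappa\,u^{3+\varepsilon}\quad\mbox{for all }u\geq1.
\end{equation}
There is a constant $C$, depending only on $\kappa$ and $\varepsilon$, such that for all $\theta\geq1$,
\begin{equation}
\int_\theta^{2\theta}\Gamma[\Phi_1,\Phi_2](u)\,du\leq C\,\theta^{-\varepsilon}\log(2\theta).
\end{equation}
\end{lem}

\begin{theo}[recurrence criterion]\label{recurrence}
Assume \eqref{R}. This holds in particular when $\E|X^{(i)}|^{q_i}<\infty$ for some $q_i\in[1,2]$ with
\begin{equation}
q_1+\cdots+q_p>2p-1.
\end{equation}
Then every schedule is recurrent and satisfies \eqref{KL}.
\end{theo}

No symmetry, regular variation or lattice assumption is made. Table \ref{tableau} places this theorem among the other results of the paper.

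\begin{table}[!ht]
\renewcommand\arraystretch{1.3}
\centering
\begin{tabular}{|c|c|c|c|}
\hline
& Every schedule & Every adapted strategy & Every strategy\\[-3pt]
& is recurrent & is recurrent & oscillates\\
\hline
$\Delta=0$ & yes & yes & yes\\
\hline
$0<\Delta<1$ & yes & no & yes\\
\hline
$\Delta=1$ & not decided & no & yes\\
\hline
$\Delta>1$ & no & no & no\\
\hline
\end{tabular}
\caption{\label{tableau}Does the property hold for all games with moments $q_1,\ldots,q_p$?}
\end{table}

\begin{proof}[Proof of Theorem \ref{recurrence}]
Fix a schedule and take $(\theta_k)$ from Lemma \ref{records}. We pass to subsequences freely, $k$ is large, and no constant depends on $k$.

Give weight $\omega_{j,k}$ to each step of game $j$. These weights tend to $0$. Let $n_k$ and $n_k'$ be the first times at which the accumulated weight reaches $1$ and $3$ respectively. Then $n_k\to\infty$, and the accumulated weights at these two times lie in $[1,2]$ and $[3,4]$. Along a subsequence there is a fixed game $i$ such that
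\begin{equation}\label{window}
1/p\leq\omega_{i,k}\,\#I_k\leq3,\quad\mbox{where}\quad I_k:=\{n_k\leq l<n_k':\sigma_{l+1}=i\}.
\end{equation}
We shall prove that $S$ visits a fixed interval between the times $n_k$ and $n_k'$ with probability bounded away from zero.

\medskip
\noindent\emph{Step 1: the position at time $n_k$.}
The second bound in \eqref{upper}, applied to $\Psi_j$ at frequency $\theta_k$, gives for $X=X^{(j)}$
\begin{equation}\label{three}
\PP(|\theta_kX|>1)+\big|\E[\theta_kX\,;|\theta_kX|\leq1]\big|+\E[(\theta_kX)^2\,;|\theta_kX|\leq1]\leq C\omega_{j,k}.
\end{equation}
Let $E_k$ be the event that each of the first $n_k'$ steps has modulus at most $1/\theta_k$. By \eqref{three}, $\PP(E_k)\geq c$. Under $\PP_k:=\PP(\,\cdot\mid E_k)$ these steps remain independent, and any sum of some of them, multiplied by $\theta_k$, has bounded mean and variance.

We may thus assume that, under $\PP_k$, the contribution of each game to $\theta_kS_{n_k}$ converges in law. Then $\theta_kS_{n_k}$ converges to the independent sum $Z$ of these limits. We claim that
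\begin{equation}\label{support}
\mbox{the law of $Z$ has support $\R$.}
\end{equation}
Along a further subsequence, there is a fixed $j$ with $1/p\leq N_j(n_k)\,\omega_{j,k}\leq2$. In particular $N_j(n_k)\to\infty$. Let $\widetilde\varphi_k$ be the characteristic function of $\theta_kX^{(j)}$ conditioned to lie in $[-1,1]$. The limit of the $j$th contribution is infinitely divisible, and its exponent $\chi$ is the locally uniform limit of $N_j(n_k)(1-\widetilde\varphi_k)$. By \eqref{three}, $|\widetilde\varphi_k(u)-\varphi_j(\theta_ku)|\leq C\omega_{j,k}$ for all $u$. Hence \eqref{compare} and \eqref{growth} yield
\[
\chi^*(u)\geq c\,u^{1+\varepsilon}-C\quad\mbox{for all }u\geq1.
\]
An exponent with no Gaussian part and with $\int(|x|\wedge1)\,\nu(dx)<\infty$ is $O(|u|)$ at infinity. So $\chi$ has a Gaussian part or satisfies $\int(|x|\wedge1)\,\nu(dx)=\infty$. In both cases the corresponding law has support $\R$, by \cite[Theorem 24.10]{Sato}. This proves \eqref{support}. Since $\PP(E_k)\geq c$, it also proves \eqref{KL}.

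\medskip
\noindent\emph{Step 2: the occupation density.}
Let $g(y):=(1-\cos\delta y)/(\pi\delta y^2)$. This is a probability density with Fourier transform $\widehat g(\theta)=(1-|\theta|/\delta)^+$. For $n_k\leq m<n_k'$ and $z\in\R$, put
\begin{equation}\label{density}
f_{k,m}(z):=\frac{\omega_{i,k}}{\theta_k}\sum_{l\in I_k,\ l\geq m}\E\,g\Big(\frac z{\theta_k}+S_l-S_m\Big)
=\frac1{2\pi}\int_\R e^{\ii uz}\,\widehat g(\theta_ku)\,\omega_{i,k}\,G_i^{m,n_k'}(\theta_ku)\,du.
\end{equation}
The modulus of the integrand is at most $3$ by \eqref{window}. By Lemma \ref{abel} it is also at most $C\sum_{j\neq i}\Gamma[\Psi_{i,k},\Psi_{j,k}](u)$. Lemma \ref{pair} applies to each of these pairs, thanks to \eqref{growth}. Summing over dyadic intervals, the integral of the modulus over $\{|u|\geq R\}$ is at most $CR^{-\varepsilon/2}$ for all $R\geq1$. Consequently the functions $f_{k,m}$ are equicontinuous, and
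\begin{equation}\label{bounded}
0\leq f_{k,m}\leq C_0
\end{equation}
for some constant $C_0$. We may assume that $f_{k,n_k}$ converges locally uniformly to a continuous function $f\geq0$.

This limit is not identically zero. Indeed, let $\xi$ be an independent variable with density $g$. For $R$ large enough, Chebyshev's inequality under $\PP_k$ gives
\[
\int_{-R}^Rf_{k,n_k}(z)\,dz=\omega_{i,k}\sum_{l\in I_k}\PP\big(\theta_k|S_l-S_{n_k}-\xi|\leq R\big)\geq\frac{\PP(E_k)}{2p}\geq c.
\]
By \eqref{support} it follows that $\E f(Z)>0$. Now introduce the measures
\[
\rho_k:=\frac{\omega_{i,k}}{\theta_k}\sum_{l\in I_k}\PP(S_l\in\cdot\,).
\]
There is a constant $c_0>0$ such that, for all large $k$,
\begin{equation}\label{first}
\int g\,d\rho_k=\E f_{k,n_k}(\theta_kS_{n_k})\geq\PP(E_k)\,\E\big[f_{k,n_k}(\theta_kS_{n_k})\mid E_k\big]\geq2c_0.
\end{equation}

\medskip
\noindent\emph{Step 3: the first visit.}
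By \eqref{bounded}, $\int g(y+\cdot)\,d\rho_k\leq C_0$ for every $y$. Hence the $\rho_k$-measure of intervals of unit length is uniformly bounded. Since $g(y)=O(y^{-2})$, we can fix $L$ such that the integral of $g$ against $\rho_k$ outside $[-L,L]$ is at most $c_0$ for every $k$.

Let $\tau_k$ be the first time $n\geq n_k$ with $|S_n|\leq L$. Conditioning on $\tau_k$ and $S_{\tau_k}$, and using \eqref{first} and \eqref{bounded}, we obtain
\[
c_0\leq\int_{[-L,L]}g\,d\rho_k\leq\E\big[f_{k,\tau_k}(\theta_kS_{\tau_k})\,;\tau_k<n_k'\big]\leq C_0\,\PP(\tau_k<n_k').
\]
As $n_k\to\infty$, the walk visits $[-L,L]$ infinitely often with probability at least $c_0/C_0$. It is recurrent by Lemma \ref{equiv}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{pair}]
Fix $\theta\geq1$. Let $b_j,v_j,t_j$ be the quantities \eqref{bvt} for $\Phi_j$, and set
\[
s_j:=\sqrt{v_j(v_j+t_j)}\geq v_j>0\quad\mbox{and}\quad J:=\big\langle\Gamma[\Phi_1,\Phi_2]\big\rangle.
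\]
We have to show that $J\leq C\theta^{-1-\varepsilon}\log(2\theta)$.

\medskip
\noindent\emph{Step 1: each exponent separately.}
By \eqref{doubling}, \eqref{upper} and \eqref{hyp}, for $j=1,2$ and all $\lambda\geq1$,
\begin{equation}\label{single}
c\,(\lambda\theta)^{1+\varepsilon}\leq\Phi_j^*(\lambda\theta)\leq\lambda b_j+\lambda^2v_j+2t_j\quad\mbox{and}\quad b_j+v_j+t_j\leq C\theta^2.
\end{equation}
For $j=1$ and $\lambda=s_1/v_1$ we have $\lambda^2v_1=\lambda s_1=v_1+t_1$. The upper bound on $\Phi_1^*(\lambda\theta)$ is then at most $\lambda(b_1+3s_1)$, so
\begin{equation}\label{bs}
b_1+s_1\geq c\,\theta^{1+\varepsilon}.
\end{equation}
For $j=2$ and $\lambda=(R\theta)^{1/\varepsilon}$ with $R\geq1$, we get $cR\lambda\theta^2\leq C\lambda\theta^2+\lambda^2v_2$. If $R$ is a large enough constant, this gives $v_2\geq\theta^2/\lambda$. Therefore $t_2/v_2\leq C\lambda$ and
\begin{equation}\label{log}
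\log(2+t_2/v_2)\leq C\log(2\theta).
\end{equation}
Next, \eqref{pointwise} and \eqref{averages} give
\begin{equation}\label{inverse}
\langle1/\re\Phi_j\rangle\leq C/s_j.
\end{equation}
By \eqref{pointwise} again, on $[\theta,2\theta]$,
\[
\frac{|\Phi_2|}{\re\Phi_2}\leq\frac{2b_2}{\re\Phi_2}+6+\sqrt{\frac{2t_2}{\re\Phi_2}}.
\]
Averaging with the help of \eqref{averages}, \eqref{log} and \eqref{inverse}, we find
\begin{equation}\label{ratio}
\Big\langle\frac{|\Phi_2|}{\re\Phi_2}\Big\rangle\leq C\Big(\frac{b_2}{s_2}+\log(2\theta)\Big).
\end{equation}

\medskip
\noindent\emph{Step 2: the drift of the first exponent.}
By \eqref{inverse} we always have $J\leq C/s_1$. If $b_1\leq8s_1$, this and \eqref{bs} prove the lemma. Assume from now on that $b_1>8s_1$, so that $b_1\geq c\,\theta^{1+\varepsilon}$.

Let $B$ be the set of $u\in[\theta,2\theta]$ with $|\Phi_1^{\la}(u)|\geq b_1/4$. If $B$ is not empty, then $t_1>0$, and \eqref{pointwise} shows that $\re\Phi_1^{\la}\geq w:=b_1^2/(32t_1)$ on $B$. By \eqref{averages},
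\[
\Big\langle\frac{\one_B}{\re\Phi_1}\Big\rangle\leq\Big\langle\frac2{w+\re\Phi_1^{\la}}\Big\rangle\leq\frac C{\sqrt{wt_1}}\leq\frac C{b_1}.
\]
On the rest of $[\theta,2\theta]$ we have $|\Phi_1|\geq b_1-2v_1-b_1/4\geq b_1/2$. There we use the second term in the definition of $\Gamma$, together with \eqref{ratio}. This gives $J\leq C(b_2/s_2+\log(2\theta))/b_1$. Since also $J\leq C/s_1$,
\begin{equation}\label{J}
J\leq C\,\frac{r+\log(2\theta)}{b_1},\quad\mbox{where}\quad r:=\min\Big(\frac{b_1}{s_1},\frac{b_2}{s_2}\Big).
\end{equation}
If $r\leq1$ the proof is complete.

\medskip
\noindent\emph{Step 3: two large drifts.}
Suppose that $r>1$. This is the case in which the drifts may cancel. Take $\lambda:=b_1/v_1\geq r$. Then $\lambda^2v_1=\lambda b_1$ and $t_1\leq s_1^2/v_1\leq\lambda b_1$. Moreover $v_2\leq s_2\leq b_2/r$. Thus \eqref{single} gives
\[
\Phi_1^*(\lambda\theta)\leq4\lambda b_1\quad\mbox{and}\quad
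\Phi_2^*(\lambda\theta)\leq\lambda^2\Big(\frac{b_2}\lambda+v_2+\frac{2t_2}{\lambda^2}\Big)\leq\frac{C\lambda^2\theta^2}r.
\]
By \eqref{hyp}, $\kappa(\lambda\theta)^{3+\varepsilon}\leq C\lambda^3\theta^2b_1/r$. Hence $r/b_1\leq C\theta^{-1-\varepsilon}$, and \eqref{J} gives the result.
\end{proof}

\subsection{Oscillation up to the threshold}\label{critical}

We now allow $\Delta=1$ and arbitrary strategies. As in \cite{CLLO}, we begin by randomizing in order to separate rises from descents. Let $\Pi^{(1)},\ldots,\Pi^{(p)}$ be independent Poisson processes of rate one, independent of the games. Then
\begin{equation}
M^{(i)}_{\Pi^{(i)}_t}=U^{(i)}_t+D^{(i)}_t,
\end{equation}
where
\[
U^{(i)}_t:=\sum_{n\leq\Pi^{(i)}_t}(X_n^{(i)})^+-\mu_it\quad\mbox{and}\quad D^{(i)}_t:=\mu_it-\sum_{n\leq\Pi^{(i)}_t}(X_n^{(i)})^-.
\]
These $2p$ L\'evy processes are centred, and they are independent by Poisson thinning. The $U^{(i)}$ have no negative jumps and the $D^{(i)}$ have no positive jumps. We say that a process is \emph{trapped at level $x>0$} if it enters $(-\infty,-2px]$ before $(x,\infty)$.

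\begin{lem}[common trap]\label{trap}
If all $2p$ processes are trapped at level $x$, then $\inf_nS_n\leq-x$ for every strategy.
\end{lem}

\begin{proof}[Proof of Lemma \ref{trap}]
Stop $U^{(i)}$ and $D^{(i)}$ when the first of the two enters $(-\infty,-2px]$. This gives an index $m_i$ such that $M^{(i)}_{m_i}\leq-(2p-1)x$ and $M^{(i)}_m\leq2x$ for all $m\leq m_i$. For any strategy, there is a first time $n$ at which $N_i(n)=m_i$ for some $i$. At that time \eqref{fortune} gives $S_n\leq-(2p-1)x+2(p-1)x=-x$.
\end{proof}

Let $W_i$ be the renewal function, including the atom at zero, of the law with tail $\tail_i$ defined in \eqref{theta}. It is continuous on $[0,\infty)$. Erickson's estimate \cite[Lemma 1]{Erickson} states that
\begin{equation}\label{erickson}
\frac x{\Theta_i(x)}\leq W_i(x)\leq\frac{2x}{\Theta_i(x)}\quad\mbox{for all }x>0.
\end{equation}
A direct computation gives $\int_0^\infty e^{-\lambda x}W_i(x)\,dx=\mu_i/\log\E\exp(\lambda D^{(i)}_1)$ for $\lambda>0$. So $W_i/\mu_i$ is the scale function of $D^{(i)}$, and the two-sided exit formula \cite[Chapter VII, Theorem 8]{Bertoin} reads
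\begin{equation}\label{exit}
\PP\big(D^{(i)}\mbox{ reaches }y\mbox{ before going below }-x\big)=\frac{W_i(x)}{W_i(x+y)},\qquad x,y>0.
\end{equation}
The left-hand side is non-decreasing in $x$, so $\log W_i$ is concave. Using right derivatives, we define
\begin{equation}\label{K}
\gamma_i(x):=x\,(\log W_i)'(x)\quad\mbox{and}\quad K:=\sum_{k=1}^\infty\ \prod_{i=1}^p\gamma_i(e^{3k}).
\end{equation}
Concavity and \eqref{erickson} give $0\leq\gamma_i(x)\leq2\log(W_i(x)/W_i(x/2))\leq2\log4$.

The series $K$ measures how often the descents share a trap. Its divergence can be read off from the truncated means, by the next lemma, which is proved at the end of this section.

\begin{lem}[series test]\label{series}
Condition \eqref{O} implies that $K=\infty$.
\end{lem}

\begin{theo}[no money can be made]\label{oscillation}
Assume \eqref{O}, or only that $K=\infty$. This holds in particular when the losses satisfy $\E(Y^{(i)})^{q_i}<\infty$ for some $q_i\in[1,2]$ with
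\begin{equation}
q_1+\cdots+q_p\geq2p-1.
\end{equation}
Then, with probability one,
\begin{equation}\label{ruin}
\liminf_{n\to\infty}S_n=-\infty\quad\mbox{simultaneously for all }\sigma\in\{1,\ldots,p\}^{\mathbb N}.
\end{equation}
If $\Delta\leq1$, the same result applied to the opposite games shows that every strategy oscillates.
\end{theo}

\begin{proof}[Proof of Theorem \ref{oscillation}]
Put $x_k:=e^{3k}/(2p+1)$. The process $D^{(i)}$ is centred and has no positive jumps, so it hits every positive level. Let $A_{i,k}$ be the event that it goes below $-2px_k$ between its first passages at $x_k/2$ and at $x_k$. On this event it is trapped at level $x_k$. By the strong Markov property, the events $A_{i,k}$ are independent. By \eqref{exit} and concavity,
\[
\PP(A_{i,k})=1-\frac{W_i(e^{3k}-x_k/2)}{W_i(e^{3k})}\geq1-\exp\Big(-\frac{\gamma_i(e^{3k})}{4p+2}\Big)\geq c\,\gamma_i(e^{3k}).
\]
Since $K=\infty$, the second Borel--Cantelli lemma shows that the set $\mathcal K$ of indices $k$ for which $A_{1,k},\ldots,A_{p,k}$ all occur is a.s.\ infinite.

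We turn to the rises. Stopped when it leaves $(-2px,x]$, the martingale $U^{(i)}$ is bounded below by $-2px$. By Fatou's lemma its terminal value has non-positive mean. So $U^{(i)}$ is trapped at level $x$ with probability at least $1/(2p+1)$. The rises are independent of $\mathcal K$. Conditioning on $\mathcal K$ and using the reverse Fatou lemma, we see that with probability at least $(2p+1)^{-p}$ all $2p$ processes are trapped at level $x_k$ for infinitely many $k$. By Lemma \ref{trap}, \eqref{ruin} then holds.

By K\"onig's lemma, \eqref{ruin} fails exactly when there is an integer $m$ and there are arbitrarily long finite strategies along which $S\geq-m$. So \eqref{ruin} is a measurable event. Changing finitely many outcomes changes $S_n$ by a bounded amount, whatever the strategy. Thus \eqref{ruin} is a tail event of positive probability, and its probability is one.
\end{proof}

\begin{proof}[Proof of Lemma \ref{series}]
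Suppose that $K<\infty$ and put
\[
d_{i,k}:=\log W_i(e^{3k+3})-\log W_i(e^{3k})\geq0.
\]
Say that game $i$ is \emph{active} at $k$ if $d_{i,k}\leq1$. By concavity, $d_{i,k}+d_{i,k+1}\leq e^6\gamma_i(e^{3k})$. This has two consequences. First,
\begin{equation}\label{summable}
\sum_k\prod_{i=1}^pd_{i,k}<\infty.
\end{equation}
Second, since $\min_i\gamma_i(e^{3k})\to0$, there is $k_0$ such that for every $k\geq k_0$ some game is active both at $k$ and at $k+1$.

By \eqref{erickson}, for all integers $l<m$,
\[
\log\frac{\Theta_i(e^{3m})}{\Theta_i(e^{3l})}\geq\sum_{l\leq k<m}(3-d_{i,k})-1.
\]
Apply this to each maximal run of indices in $[k_0,n)$ at which game $i$ is active, and use the monotonicity of $\Theta_i$ between the runs. Let $r_k$ be the total number of runs starting at $k$. Summing over the games, we get
\begin{equation}\label{runs}
\sum_{i=1}^p\log\frac{\Theta_i(e^{3n})}{\Theta_i(e^{3k_0})}\geq\sum_{k_0\leq k<n}\Big[\sum_{i\text{ active at }k}(3-d_{i,k})-r_k\Big].
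\end{equation}
Let $k>k_0$, and let $a_k\geq1$ be the number of games active at $k$. One of them was already active at $k-1$, so $r_k\leq a_k-1$. If $a_k\geq2$, the bracket is at least $2a_k-(a_k-1)\geq3$. If $a_k=1$, then $r_k=0$ and the inactive games have $d_{j,k}>1$, so the bracket is at least $3-\prod_jd_{j,k}$.

By \eqref{summable} and \eqref{runs}, it follows that $\prod_i\Theta_i(e^{3n})\geq c\,e^{3n}$ for all large $n$. The $\Theta_i$ are non-decreasing, so this contradicts \eqref{O}.
\end{proof}

\begin{rem}
Theorem \ref{recurrence} needs $\varepsilon>0$, both to sum the bounds of Lemma \ref{pair} and to obtain \eqref{support}. We do not know whether every schedule is recurrent when $\Delta=1$. By Theorem \ref{oscillation}, a transient example would have to jump over the origin infinitely often.
\end{rem}

\section{Sharpness results}\label{sharp}

We first show that the bound on the deficit cannot be raised in either theorem. We then show that Theorem \ref{recurrence}, unlike Theorem \ref{oscillation}, is specific to schedules.

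\subsection{A winning schedule beyond the threshold}

The construction follows the principle of \cite{DKL}. Each game pays a small regular gain against rare large losses, and it is abandoned before the next large loss is due.

\begin{prop}[making money]\label{money}
Let $q_1,\ldots,q_p\in[1,2]$ with $\Delta>1$. There are games with these moments, and a schedule, such that $S_n\to+\infty$ a.s.
\end{prop}

\begin{proof}[Proof of Proposition \ref{money}]
We only play the games with $q_i<2$, which we label $1,\ldots,r$. Choose $0<\beta_i<\alpha_i<2-q_i$ with $\beta_1+\cdots+\beta_r=1$, and extend both sequences with period $r$. Set
\[
t_k:=\beta_1+\cdots+\beta_k,\quad x_k:=e^{t_k^2},\quad y_k:=k^2x_k,\quad h_k:=x_k^{\alpha_k},\quad\pi_k:=\frac{h_k}{y_k^2},\quad m_k:=\pi_ky_k\leq1.
\]
Let $V_i$ take the value $y_k$ with probability $\pi_k$ for each $k\geq2$ congruent to $i$ modulo $r$, and the value $0$ otherwise. Since $\pi_ky_k^{q_i}\leq x_k^{\alpha_i+q_i-2}$ for these $k$, the variable $V_i$ has a moment of order $q_i$. Let $F_i$ be the law of $\E V_i-V_i$.

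The schedule consists of successive blocks indexed by $k>r$. Block $k$ is made of $\lceil8x_k/m_k\rceil$ steps of the game $i$ congruent to $k$. Along a congruence class, $\pi_k$ decreases and $h_k$ increases at least geometrically. So the probability that some copy of $V_i$ in block $k$ is at least $y_k$ is at most $Cx_k\pi_k/m_k=C/k^2$.

The truncated steps $\E V_i-V_i\one_{\{V_i<y_k\}}$ have mean at least $m_k$ and variance at most $Ch_{k-r}$. By the H\'ajek--R\'enyi inequality, the probability that for some $n$ their $n$th partial sum is less than $nm_k/2-x_{k-1}$ is at most
\[
\sum_{n\geq1}\frac{Ch_{k-r}}{(x_{k-1}+nm_k/2)^2}\leq\frac{Ch_{k-r}}{x_{k-1}m_k}=Ck^2\,\frac{h_{k-r}}{h_k}\,\frac{x_k}{x_{k-1}}\leq Ck^2e^{-2(\alpha_k-\beta_k)t_k}.
\]
Both bounds are summable, because $t_k\sim k/r$. Hence a.s., for all large $k$, the fortune never falls more than $x_{k-1}$ below its value at the start of block $k$, and it gains at least $4x_k-x_{k-1}\geq3x_k$ over that block. It is therefore at least $2x_{k-1}-O(1)$ throughout block $k$.
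\end{proof}

\subsection{Adapted strategies}

When all the variances are finite, every adapted strategy is recurrent. This is classical (see \cite{DKL}), and we recall the argument. By dominated convergence,
\[
|x|^{3/2}\big(\E|x+X^{(i)}|^{1/2}-|x|^{1/2}\big)\longrightarrow-\tfrac18\,\E(X^{(i)})^2\quad\mbox{as }|x|\to\infty.
\]
So $|S_n|^{1/2}$, started at any time and stopped on entering a large interval, is a non-negative supermartingale. On the event that the interval is never entered, $|S_n|$ converges. This event is null, because at each step $|S_n|$ increases by a fixed amount or more with conditional probability bounded below.

No moment of order less than two can replace the variance, even for a single game.

\begin{theo}[a transient adapted strategy]\label{adapted}
Let $F_2$ be the uniform law on $\{-1,1\}$. There is a symmetric law $F_1$ on $\mathbb Z$, with finite moments of all orders $q<2$, and an adapted strategy using these two games, such that $|S_n|\to\infty$ a.s.
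\end{theo}

\begin{proof}[Proof of Theorem \ref{adapted}]
Put $y_k:=4^{k^2}$ and $\pi_k:=(k!)^4/y_k^2$, and let $k_0$ be large. The law $F_1$ gives mass $\pi_k/2$ to each of $\pm y_k$ for $k\geq k_0$, and the remaining mass to $0$. Its moments of order $q<2$ are finite.

The gambler first plays game $2$ until $|S|=y_{k_0}/2$, and then proceeds in rounds. A round of rank $k$ starts from $|S|=y_k/2$. During such a round, a step is called \emph{large} if its modulus is at least $y_k$, and \emph{small} otherwise. The round has two phases.
\begin{enumerate}
\item[1)] Play game $1$ until the sum of the large steps of the round has modulus at least $2y_k$.
\item[2)] Play game $2$ until $|S|$ equals $y_k/2$ or $y_{k+1}/2$. The next round has rank $k$ or $k+1$ accordingly.
\end{enumerate}
Both phases end a.s. Call the round \emph{good} if the partial sums of the small steps stay in $(-y_k/4,y_k/4)$ during the first phase, and \emph{bad} otherwise.

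Large steps are multiples of $y_k$. So during the first phase of a good round, $S$ stays within $y_k/4$ of $y_k/2+y_k\mathbb Z$, and it ends this phase with $|S|>y_k$. Therefore
\begin{equation}\label{safe}
|S|\geq y_k/4\quad\mbox{throughout a good round of rank }k.
\end{equation}
By the gambler's ruin formula, a good round leads to rank $k+1$ with conditional probability at least $y_k/y_{k+1}=4^{-2k-1}$.

We now bound the probability $\epsilon_k$ that a round of rank $k$ is bad. Let $\ell_k:=\lceil4k^2/\pi_k\rceil$. By the Chernoff bound, $\ell_k$ steps of game $1$ include at least $2k^2$ large ones, except with probability at most $e^{-k^2/2}$. Each successive pair of large steps ends the first phase with conditional probability at least $1/4$. So this phase lasts more than $\ell_k$ steps with probability at most $e^{-k^2/2}+(3/4)^{k^2}$.

The variable $X^{(1)}\one_{\{|X^{(1)}|<y_k\}}$ is centred and bounded by $y_{k-1}\leq y_k/k^2$. A sum of $\ell_k$ independent copies has variance at most
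\[
2\,\ell_k\,((k-1)!)^4\leq10\,y_k^2/k^2.
\]
By Bernstein's maximal inequality, one of its partial sums reaches $y_k/4$ in modulus with probability at most $2e^{-ck^2}$. Altogether $\epsilon_k\leq Ce^{-ck^2}$, with constants that do not depend on $k_0$.

Choose $k_0$ such that $\epsilon_k\leq1/2$ for $k\geq k_0$. The expected number of rounds of rank $k$ is then at most $2\cdot4^{2k+1}$, so the rank tends to infinity. The expected total number of bad rounds is at most $\sum_k2\cdot4^{2k+1}\epsilon_k<\infty$. Almost surely all but finitely many rounds are good, and \eqref{safe} gives $|S_n|\to\infty$.
\end{proof}

Whenever $\Delta>0$, we can use $F_1$ for one game with $q_i<2$ and coin tossing for all the others. This completes the middle column of Table \ref{tableau}.

\end{document}
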